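\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak h}
\newcommand{\RV}{\mathtt{RV}_+}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\sd}{\xrightarrow[n\to\infty]{\mathfrak d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Normalizing constants and limit laws]{Normalizing constants and limit laws for positive, ergodic stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on a sequence $b$ and a random variable $Y$ for the partial sums of some non-negative, ergodic stationary process to satisfy $S_n/b(n)\to Y$ in distribution. Every such pair with $b(n)/n\to\infty$ is realized over every aperiodic ergodic transformation. No regularity of $b$ is assumed. In particular, the normalization in the theorem of Aaronson and Weiss can be prescribed, and we determine exactly which $1$-regularly varying sequences are allowed. We also treat higher indices and distributionally stable transformations of infinite measure spaces.
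\end{abstract}
\maketitle

\section*{\S0 Short introduction}

By a \emph{stationary process} ({\tt SP}) we mean a stationary sequence $\xi=(\xi_q)_{q\in\Z}$ of $[0,\infty)$-valued random variables. It need not be ergodic. Its partial sums are $S_n(\xi):=\xi_0+\dots+\xi_{n-1}$. For a function $f$ on the space of a probability preserving transformation ({\tt PPT}) $T$, we put $S_n(f):=\sum_{q=0}^{n-1}f\circ T^q$.

Let $\R_+:=(0,\infty)$, and let $\RV$ be the collection of $[0,\infty)$-valued random variables which are not a.s.\ zero. Given $b:\N\to\R_+$ and $Y\in\RV$, call the pair $(b,Y)$ \emph{attainable} if some ergodic {\tt SP} with infinite mean satisfies
\[
\frac{S_n(\xi)}{b(n)}\longrightarrow Y\quad\text{in distribution.}
\]
The case of finite mean is settled by the ergodic theorem.

Aaronson and Weiss \cite{AW} proved that every $\R_+$-valued $Y$ is the limit of normalized sums of a positive function, over any given aperiodic, ergodic {\tt PPT}. Their normalization is a $1$-regularly varying sequence which comes out of the construction. Here we prescribe both $b$ and $Y$, and decide when this can be done.

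Two definitions are needed.
\begin{itemize}
\item A \emph{profile} of $b$ is a function $g:\N\to[0,\infty]$ of the form $g(k)=\lim_jb(kn_j)/b(n_j)$ for some sequence $n_j\to\infty$.
\item A function $g:\N\to\R_+$ is \emph{exact} for $Y$ if some {\tt SP} $\xi$ satisfies $S_k(\xi)\eqd g(k)Y$ for every $k\ge1$.
\end{itemize}

\begin{stmt}{Theorem 1}
For $b:\N\to\R_+$ and $Y\in\RV$, the following are equivalent.

\smallskip\noindent{\rm(a)} The pair $(b,Y)$ is attainable.

\smallskip\noindent{\rm(b)} The following three conditions hold:
\begin{gather}
b(n)/n\to\infty;\tag{G}\\
\liminf_{n\to\infty}\ \inf_{m\ge n}\ \frac{b(m)}{\fl{m/n}\,b(n)}\ge1;\tag{M}\\
\text{every profile of $b$ is finite and is exact for $Y$.}\tag{E}
\end{gather}

\noindent{\rm(c)} For every aperiodic, ergodic {\tt PPT} $(\Omega,\mathcal F,P,T)$ there is a non-integrable, measurable $f:\Omega\to\N$ with
\[
\frac{S_n(f)}{b(n)}\sd Y.
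\]
\end{stmt}

The arrow in (c) denotes strong distributional convergence, recalled in \S1.

\subsection*{Remarks}\

1) The process $\xi_q\equiv Y$ shows that $g(k)=k$ is exact for every $Y$. So each of $n\log n$, $n\log\log\log n$ and $ne^{\sqrt{\log n}}$ serves as a normalization for every $Y\in\RV$.

2) For independent summands, the limit laws are those which satisfy an exact identity, namely the stable laws. Condition (E) plays the same role here. It asks for no ergodicity, and for no relation between the processes attached to different profiles.

3) Theorem 2 below makes the criterion completely explicit when $b$ is $1$-regularly varying, and for arbitrary $b$ when $Y$ is, for example, integrable or discrete. At an index $H>1$, the limits are exactly the marginals of monotone self-similar processes with stationary increments. Our closed-form description of these marginals (theorem 3) is accurate only up to a factor depending on $H$.

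\section*{\S1 Longer introduction}

\subsection*{Conventions}
Transformations are invertible and act on standard spaces. We write $x=e^{\pm\delta}y$ for $e^{-\delta}y\le x\le e^\delta y$, and $Y\preceq Y'$ if $P(Y>x)\le P(Y'>x)$ for all $x$. A sequence $b$ is \emph{$H$-regularly varying} if the function $x\mapsto b(\fl x)$ is (see \cite{BGT}). The variable $U$ is uniform on $(0,1)$. For $0<\alpha\le1$, $Z_\alpha$ is the positive stable variable with $E(e^{-\lambda Z_\alpha})=e^{-\lambda^\alpha}$. In products such as $VU^{-H}$ and $VZ_\alpha$, the factors are independent.

\subsection*{Strong distributional convergence}
For measurable functions $F_n$ on a $\sigma$-finite measure space, $F_n\sd Y$ means convergence in distribution under every absolutely continuous probability. We use the following result.

\begin{stmt}{Eagleson's theorem \cite{Ea}}
Let $f$ be a real measurable function over an ergodic {\tt PPT}, and let $b(n)\to\infty$. If $S_n(f)/b(n)\to Y$ in distribution, then $S_n(f)/b(n)\sd Y$.
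\end{stmt}

\subsection*{The index of a random variable}
For $Y\in\RV$, put $\mu_Y(x):=E(Y1_{[Y\le x]})$ and
\[
\h(Y):=\max\{H\ge1:\ x^{1/H-1}\mu_Y(x)\text{ is non-decreasing on }\R_+\}.
\]
The set on the right is a closed interval containing $1$. It is bounded because $\mu_Y(x)/x\to0$ as $x\to\infty$.

If $E(Y^p)<\infty$ with $0<p<1$, then $\mu_Y(x)=O(x^{1-p})$, so $\h(Y)\le1/p$. If $\h(Y)>1$, then $\mu_Y'>0$ a.e.\ on $[\mu_Y>0]$. Hence $\h(Y)=1$ in each of these cases:
\begin{itemize}
\item $E(Y^p)<\infty$ for all $0<p<1$;
\item the law of $Y$ is singular, for instance discrete;
\item the part of the support of $Y$ in $\R_+$ is not a half-line.
\end{itemize}

Call $Y$ \emph{analytic} if $\log Y$ has a density $p$ which extends holomorphically to a strip about $\R$, and there are $C,\theta_0>0$ with $|p(z)|\le Cp(v)$ whenever $v\in\R$ and $|z-v|\le\theta_0$. For example, a variable with density proportional to $y^{a-1}(1+y^c)^{-d}$, where $c>0$ and $0<a<cd$, is analytic.

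\begin{stmt}{Theorem 2}
Let $Y\in\RV$.

\smallskip\noindent{\rm(i)} If $b$ is $1$-regularly varying, then $(b,Y)$ is attainable iff $b(n)/n$ is asymptotic to a non-decreasing sequence tending to $\infty$.

\smallskip\noindent{\rm(ii)} If $(b,Y)$ is attainable, then $\limsup_nb(\fl{tn})/b(n)\le t^{\h(Y)}$ for all $t\ge1$. If moreover $\h(Y)=1$, then $b$ is $1$-regularly varying, so that {\rm(i)} lists all the normalizations for $Y$.

\smallskip\noindent{\rm(iii)} Conversely, if $Y$ is analytic and $\h(Y)>1$, there is $H_0>1$ such that $(b,Y)$ is attainable for every $H$-regularly varying $b$ with $1<H<H_0$.
\end{stmt}

\subsection*{Higher indices}
An \emph{$H$-process} is a non-decreasing, right continuous process $(X(t))_{t\in\R}$ with $X(0)=0$ and stationary increments, such that $X(c\,\cdot)\eqd c^HX(\cdot)$ for all $c>0$.

\begin{stmt}{Theorem 3}
Let $b$ be $H$-regularly varying with $H>1$.

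\smallskip\noindent{\rm(i)} For every $H$-process $X$ and every aperiodic {\tt PPT}, there is a measurable $f:\Omega\to\N$ such that $(S_{\fl{tn}}(f)/b(n))_{t>0}\to(X(t))_{t>0}$ in finite dimensional distributions.

\smallskip\noindent{\rm(ii)} For $Y\in\RV$, the pair $(b,Y)$ is attainable iff $Y\eqd X(1)$ for some $H$-process $X$.

\smallskip\noindent{\rm(iii)} There is a constant $C_H$, depending only on $H$, with the following properties. If $(b,Y)$ is attainable, then for some $V\in\RV$,
\begin{equation}\label{coarse}
C_H^{-1}\,VU^{-H}\preceq Y\preceq C_H\,VU^{-H}.
\end{equation}
Conversely, for each $V\in\RV$ there is $Y$ satisfying \eqref{coarse} with $(b,Y)$ attainable.
\end{stmt}

\subsection*{Examples}\

\P1 A stable subordinator of index $1/H$, multiplied by an independent $V\in\RV$, is an $H$-process. So $VZ_{1/H}$ is attainable at index $H$. For $\alpha<1$ and $1<H\le1/\alpha$ we have $Z_\alpha\eqd Z_{\alpha H}^HZ_{1/H}$. Also, $Z_\alpha$ has moments of all positive orders below $\alpha$. Thus $\h(Z_\alpha)=1/\alpha$, and $Z_\alpha$ is attainable precisely at the indices in $[1,1/\alpha]$. The exponent in theorem 2(ii) is therefore sharp for each value of $\h$.

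\P2 Normalizations need not be regularly varying. We show in \S5 that, up to bounded factors, they are the sequences $n\Lambda(n)$ with $\Lambda$ non-decreasing, unbounded and $\Lambda(2n)=O(\Lambda(n))$.

\subsection*{Infinite ergodic theory}
Let $W$ be an $\R_+$-valued random variable and let $a(n)>0$. Say that $(a,W)$ \emph{occurs} if some conservative, ergodic transformation preserving an infinite, $\sigma$-finite measure $m$ satisfies
\[
\frac{S_n(F)}{a(n)}\sd W\int F\,dm\qquad\text{for all }F\in L^1(m)_+.
\]
Such a transformation is called \emph{distributionally stable}. By \cite{AW}, every $W$ occurs with some $1$-regularly varying $a$.

\begin{stmt}{Theorem 4}
Let $a$ be $\gamma$-regularly varying, with $0<\gamma\le1$.

\smallskip\noindent{\rm(i)} For $\gamma=1$, $(a,W)$ occurs iff $a(n)/n$ is asymptotic to a non-increasing sequence tending to $0$.

\smallskip\noindent{\rm(ii)} For $\gamma<1$, $(a,W)$ occurs iff $W\eqd X(1)^{-\gamma}$ for some $\frac1\gamma$-process $X$. Up to a factor depending only on $\gamma$, in the sense of theorem {\rm3(iii)}, these $W$ are the variables having a non-increasing density on $\R_+$.

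\smallskip\noindent In both cases the transformation can be chosen to be a Kakutani skyscraper over any given aperiodic, ergodic {\tt PPT}.
\end{stmt}

\subsection*{Earlier work}
Limit theorems over arbitrary aperiodic transformations go back to Burton and Denker \cite{BD} and Voln\'y \cite{Vo}. Thouvenot and Weiss \cite{TW} obtained every law on $\R$ as a limit of $S_n(f)/n$ with $f$ signed. Kosloff and Voln\'y \cite{KV} obtained all stable L\'evy motions of index less than one as functional limits; this is the closest precedent for theorem 3(i). Copying processes onto Rokhlin towers, as we do in \S4, is a standard device in this literature.

Two ideas come from \cite{AW}: block averages are raised by adding rare, large values at the ends of blocks, and a change of behaviour is hidden by spreading it over many scales.

The necessity of $1$-regular variation was shown in \cite{AW} for $Y$ with compact support in $\R_+$. Gou\"ezel \cite{Go} showed, for signed functions too, that normalizations satisfy $b(2n)=O(b(n))$ with a constant controlled by the limit law. Theorem 2(ii) sharpens both statements for non-negative processes.

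The connection between scaling limits and self-similarity is due to Lamperti \cite{La}. Monotone self-similar processes with stationary increments are studied in \cite{Ve}. O'Brien and Vervaat \cite{OV} found restrictions on the atoms, tails and supports of the marginals; the restriction $H\le\h(Y)$ is of the same kind.

\subsection*{Plan of the paper}
In \S2 we prove that (G), (M) and (E) are necessary and draw some consequences. In \S3 we state a window lemma and a gluing lemma, and deduce theorem 1. The two lemmas are proved in \S4. Theorems 2 and 3 are proved in \S5, and theorem 4 in \S6.

\section*{\S2 Necessary conditions}

Put $\phi(x):=1-e^{-x}$ and $\psi(c):=E(\phi(cY))$. The function $\psi$ is continuous and strictly increasing.

\begin{stmt}{Necessity proposition}
If $\xi$ is any {\tt SP} and $S_n(\xi)/b(n)\to Y\in\RV$ in distribution, then {\rm(M)} and {\rm(E)} hold. If $\xi$ is ergodic with infinite mean, then {\rm(G)} holds too.
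\end{stmt}

\begin{proof}
If (M) fails, there are $c<1$ and pairs $m\ge n\to\infty$ with $b(m)\le ck\,b(n)$, where $k=\fl{m/n}$. Since $\phi$ is increasing and concave, stationarity gives
\[
E\phi\Big(\frac{cS_m}{b(m)}\Big)\ge E\phi\Big(\frac{S_{kn}}{k\,b(n)}\Big)\ge E\phi\Big(\frac{S_n}{b(n)}\Big).
\]
In the limit $\psi(c)\ge\psi(1)$, which is false.

Let $g$ be the profile along $(n_j)$, and define {\tt SP}s by
\[
\xi^j_q:=\frac{\xi_{qn_j}+\dots+\xi_{(q+1)n_j-1}}{b(n_j)}.
\]
Their laws on $[0,\infty)^\Z$ are tight. Let $\xi'$ be a weak limit point; it is an {\tt SP}. For each $k$, the variables
\[
S_k(\xi^j)=\frac{b(kn_j)}{b(n_j)}\cdot\frac{S_{kn_j}(\xi)}{b(kn_j)}
\]
are tight. As $P(Y>0)>0$, it follows that $g(k)<\infty$, and then $S_k(\xi')\eqd g(k)Y$. Also $g(k)\ge k$ by (M). This proves (E).

In the ergodic case with infinite mean, $S_n/n\to\infty$ a.s., while $S_n/b(n)$ is tight. This gives (G).
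\end{proof}

If $\varphi$ is concave on $[0,\infty)$ and $x,y,z\ge0$, then $\varphi(x+y+z)+\varphi(y)\le\varphi(x+y)+\varphi(y+z)$. Taking $x=\xi_0$, $y=\xi_1+\dots+\xi_{n-1}$ and $z=\xi_n$, we see that for every {\tt SP} and every bounded, concave $\varphi$,
\begin{equation}\label{concave}
n\mapsto E\varphi(S_n(\xi))\quad\text{is concave on }\{0,1,2,\dots\}.
\end{equation}

\begin{stmt}{Regularity lemma}
Suppose that {\rm(M)} and {\rm(E)} hold. Then:

\smallskip\noindent{\rm(R1)} $b(2n)=O(b(n))$;

\smallskip\noindent{\rm(R2)} given $N\in\N$ and $\eta>0$, for every large $h$ there is a profile $g$ such that $b(kh)=e^{\pm\eta}g(k)b(h)$ for $1\le k\le N$;

\smallskip\noindent{\rm(R3)} $b(m)/b(n)\to1$ as $n\to\infty$ and $m/n\to1$.
\end{stmt}

\begin{proof}
Every sequence $n_j\to\infty$ has a subsequence defining a profile, and every profile satisfies $k\le g(k)<\infty$. This gives (R1) and (R2).

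Let $g$ be a profile. Apply \eqref{concave} to the process supplied by (E), with $\varphi(x)=\phi(x/g(k))$. As $\varphi(0)=0$, we get
\[
\psi\big(g(k+1)/g(k)\big)\le(1+1/k)\,\psi(1).
\]
So, given $\e>0$, there is $k$ with $g(k+1)\le(1+\e)g(k)$ for all profiles $g$. Suppose that $n\le m$, $n\to\infty$ and $m/n\to1$. With $h=\fl{n/k}$, we eventually have $kh\le n\le m\le(k+1)h$. By (M) and (R2),
\[
1-o(1)\le\frac{b(m)}{b(n)}\le(1+o(1))\frac{b((k+1)h)}{b(kh)}\le1+\e+o(1).\qedhere
\]
\end{proof}

\section*{\S3 Levels, windows and the proof of theorem 1}

\subsection*{Levels}
Suppose that $b$ satisfies (G), (M) and (R1). Set
\[
\Lambda(n):=\max_{m\le n}\frac{b(m)}m,
\]
so that $\Lambda(n)\uparrow\infty$. By (M), $b(n)/n\ge b(m)/(3m)$ whenever $n\ge m$ and $m$ is large. With (G) and (R1), this yields $D\ge2$ such that, for all $n$,
\begin{equation}\label{Lam}
D^{-1}n\Lambda(n)\le b(n)\le n\Lambda(n),\qquad\Lambda(2n)\le D\Lambda(n).
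\end{equation}
We measure time by the growth of $\Lambda$. Put
\[
B:=D^2,\qquad\nu_r:=\min\{n:\Lambda(n)\ge B^r\},
\]
and consider only integers $r$ so large that $\nu_r\ge2$. Then $\Lambda(\nu_r)\le D\Lambda(\nu_r-1)<DB^r$, and hence $\Lambda(2\nu_r)<B^{r+1}$. Therefore
\begin{equation}\label{levels}
\nu_{r+1}>2\nu_r,\qquad B^r\le\Lambda(n)<B^{r+1}\quad(\nu_r\le n<\nu_{r+1}).
\end{equation}
The integers in $[\nu_r,\nu_{r+1})$ are said to have \emph{level} $r$.

The first lemma solves our problem, without ergodicity, on any bounded number of levels. Note that $\nu_{r+1}/\nu_r$ may be unbounded, so that one profile is not enough even for one level.

\begin{stmt}{Window lemma}
Suppose that {\rm(G)}, {\rm(M)} and {\rm(E)} hold, and let $d\in\N$ and $0<\e<1$. For every large $r$ there is an {\tt SP} $\xi$ such that
\[
P(Y>e^\e x)-\e\ \le\ P\big(S_n(\xi)>x\,b(n)\big)\ \le\ P(Y>e^{-\e}x)+\e
\]
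for all $x>0$ and $\nu_r\le n<\nu_{r+d}$.
\end{stmt}

\subsection*{Schedules}
A \emph{schedule} is a partition of a half-line of levels into consecutive intervals $I_1,I_2,\dots$ whose cardinalities $d_j$ satisfy
\[
d_j\le d_{j+1}\le d_j+1,\qquad d_j\to\infty.
\]
For any $\rho:\N\to\N$ there is a schedule with $\min I_j\ge\rho(d_j)$ for all $j$. Indeed, start far enough out with $d_1=1$, and increase the length by one whenever this inequality permits.

Given a schedule, put
\[
L_j:=\nu_{\min I_{j+1}}\quad(j\ge0),\qquad\mathcal W_j:=[L_{j-1},L_{j+1})\cap\N\quad(j\ge1).
\]
The \emph{window} $\mathcal W_j$ consists of the integers with level in $I_j\cup I_{j+1}$. By \eqref{levels}, $L_j\ge2^{d_j}L_{j-1}$.

\begin{stmt}{Gluing lemma}
Suppose that $b$ satisfies {\rm(G)}, {\rm(M)} and {\rm(R1)}, and fix a schedule. Let $1\in A\subset\R_+$, and let $(X(t))_{t\in A}$ be real random variables. Suppose that $\xi^1,\xi^2,\dots$ are {\tt SP}s with
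\[
\big(S_{\fl{tn}}(\xi^j)/b(n)\big)_{t\in A}\longrightarrow(X(t))_{t\in A}\qquad(j\to\infty,\ n\in\mathcal W_j)
\]
in finite dimensional distributions, along every such sequence of pairs $(j,n)$. Then over every aperiodic {\tt PPT} there is a measurable $f:\Omega\to\N$ with
\[
\big(S_{\fl{tn}}(f)/b(n)\big)_{t\in A}\longrightarrow(X(t))_{t\in A}\qquad(n\to\infty)
\]
in finite dimensional distributions.
\end{stmt}

\begin{proof}[Proof of theorem 1, assuming the two lemmas]
Clearly (c) implies (a), and (a) implies (b) by the necessity proposition.

Assume (b). Let $\rho(d)$ be the threshold for $r$ in the window lemma with parameters $2d+1$ and $1/(d+1)$. Take a schedule with $\min I_j\ge\rho(d_j)$, and let $\xi^j$ be the process which the window lemma gives for $r=\min I_j$ and parameters $2d_j+1$, $1/(d_j+1)$. Then $S_n(\xi^j)/b(n)\to Y$ in distribution as $j\to\infty$ with $n\in\mathcal W_j$.

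The gluing lemma with $A=\{1\}$ gives $f:\Omega\to\N$ with $S_n(f)/b(n)\to Y$ in distribution. The convergence is strong by Eagleson's theorem. If $f$ were integrable, (G) would force $Y=0$ a.s.
\end{proof}

\section*{\S4 The constructions}

\subsection*{Proof of the window lemma}
We stack random blocks, using at each stage either an exact process or a constant one. The law of a block sum will be exactly a multiple of $Y$ at every stage. Errors can then accumulate only in a scalar, and only at a bounded number of stages.

Put $\ell_c:=\max_{0\le i\le c}2^{-i}b(2^i)$. This sequence is non-decreasing, and $b(2^c)\sim2^c\ell_c$ by (G) and (M). By \eqref{Lam}, $\ell_c\le\Lambda(2^c)\le D\ell_c$.

\smallskip\noindent\emph{Step 1: constants.}
Let $\delta:=\e/10$. Using (R3), choose an integer $s\ge2$ such that $\sigma:=2^{1-s}$ satisfies $\sigma\le\e/2$, $1-\sigma\ge e^{-\delta}$, and
\begin{equation}\label{cont}
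b(n')=e^{\pm\delta}b(n)\quad\text{whenever $n$ is large and }|n'/n-1|\le\sigma.
\end{equation}
Fix an integer $R>4s/\e$, and put
\[
N:=2^R,\qquad F:=\delta^{-1}\log(D^{2R+2}B^d),\qquad\eta:=\delta/(F+1).
\]
None of these constants depends on $r$. Take $r$ so large that, for arguments exceeding $\nu_r/N$, we have \eqref{cont}, the conclusion of (R2) for these $N$ and $\eta$, and
\begin{equation}\label{large}
b(2^c)=e^{\pm\eta}2^c\ell_c,\qquad b(h')\ge e^{-\eta}\fl{h'/h}\,b(h)\quad(h'\ge h).
\end{equation}

Fix, until step 5, a residue class modulo $R$. Let $c_0<\dots<c_p$ be its consecutive members, from the last one with $2^{c_0}\le\nu_r$ to the first one with $2^{c_p}\ge\nu_{r+d}$. Put $h_i:=2^{c_i}$, so that $h_{i+1}=Nh_i$ and $h_0>\nu_r/N$.

Call $i<p$ \emph{slow} if $\ell_{c_{i+1}}\le e^\delta\ell_{c_i}$, and \emph{fast} otherwise. By \eqref{Lam},
\[
\frac{\ell_{c_p}}{\ell_{c_0}}\le D^{2R+1}\frac{\Lambda(\nu_{r+d})}{\Lambda(\nu_r)}\le D^{2R+2}B^d.
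\]
So at most $F$ indices are fast.

\smallskip\noindent\emph{Step 2: the data for one stage.}
For each $i<p$ we choose a function $g_i$, a number $\theta_i$ and a non-negative random vector $(x_0,\dots,x_{N-1},x_*)$.
\begin{itemize}
\item If $i$ is fast, let $g_i$ be the profile given by (R2) for $h=h_i$. Let $x_0,\dots,x_{N-1}$ be consecutive terms of an {\tt SP} with $S_k\eqd g_i(k)Y$ for all $k$. Put $x_*:=0$ and $\theta_i:=g_i(N)$.
\item If $i$ is slow, put $g_i(k):=k$, $\theta_i:=N\ell_{c_{i+1}}/\ell_{c_i}$, $x_0=\dots=x_{N-1}:=Y$ and $x_*:=(\theta_i-N)Y$.
\end{itemize}
In both cases $g_i(1)=1$, and for $q+k\le N$,
\begin{equation}\label{stage}
x_q+\dots+x_{q+k-1}\eqd g_i(k)Y,\qquad x_0+\dots+x_{N-1}+x_*\eqd\theta_iY.
\end{equation}
Define $a_0:=h_0\ell_{c_0}$ and $a_{i+1}:=\theta_ia_i$. For fast $i$ we have $\theta_i=e^{\pm3\eta}N\ell_{c_{i+1}}/\ell_{c_i}$, and for slow $i$ there is no error. Hence
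\[
a_i=e^{\pm3\eta F}h_i\ell_{c_i}=e^{\pm4\delta}b(h_i).
\]
We claim that
\begin{equation}\label{scalars}
a_ig_i(k)=e^{\pm9\delta}b(kh_i)\qquad(i<p,\ 1\le k\le\sigma N).
\end{equation}
For fast $i$ this follows from the choice of $g_i$. For slow $i$ it follows from \eqref{large} and $\fl{N/k}\ge(1-\sigma)N/k$, which give
\[
e^{-\eta}k\,b(h_i)\le b(kh_i)\le\frac{e^\eta b(h_{i+1})}{\fl{N/k}}\le\frac{e^{3\eta+\delta}N\,b(h_i)}{\fl{N/k}}\le e^{5\delta}k\,b(h_i).
\]

\smallskip\noindent\emph{Step 3: stacking.}
We construct random blocks $w_i\in[0,\infty)^{h_i}$ whose sums satisfy $\Sigma(w_i)\eqd a_iY$. Start with $w_0:=(a_0Y,0,\dots,0)$.

Given the law of $w_i$, sample the vector $(x_0,\dots,x_{N-1},x_*)$ of stage $i$. Conditionally on it, sample independent blocks $w^{(0)},\dots,w^{(N-1)}$, where $w^{(q)}$ has the regular conditional law of $w_i$ given $\Sigma(w_i)=a_ix_q$. Since $x_q\eqd Y$, each $w^{(q)}$ has, unconditionally, the law of $w_i$. Let $w_{i+1}$ be the concatenation of these blocks, with $a_ix_*$ added to the last entry. By \eqref{stage}, $\Sigma(w_{i+1})\eqd a_{i+1}Y$.

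Extend $w_p$ periodically to a sequence $w$ on $\Z$. Call the intervals $[qh_i,(q+1)h_i)$, $q\in\Z$, the \emph{$i$-intervals}. By downward induction on $i$, the restriction of $w$ to any $i$-interval agrees, except at its last entry, with a block distributed as $w_i$. Together with \eqref{stage}, this shows:
\begin{itemize}
\item[$(*)$] if $k$ consecutive $i$-intervals lie in one $(i+1)$-interval and do not include its last $i$-interval, then the sum of $w$ over them has the law of $a_ig_i(k)Y$.
\end{itemize}
Let $u$ be uniform on $\{0,\dots,h_p-1\}$ and independent of $w$. Then $\xi_q:=w_{u+q}$ is an {\tt SP}.

\smallskip\noindent\emph{Step 4: partial sums.}
Let $\nu_r\le n<\nu_{r+d}$, and suppose that $|\log_2n-c_i|\ge s$ for all $i$. Then $2^sh_i\le n\le2^{-s}h_{i+1}$ for some $i<p$. Put $k:=\fl{n/h_i}$. We have $k+2\le\sigma N$, and both $(k-1)h_i$ and $(k+2)h_i$ lie within $\sigma n$ of $n$. By \eqref{cont} and \eqref{scalars},
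\[
a_ig_i(k-1)\ge e^{-\e}b(n),\qquad a_ig_i(k+2)\le e^\e b(n).
\]
The interval $[u,u+n)$ is covered by the $k+2$ consecutive $i$-intervals starting with the one containing $u$, and it contains $k-1$ consecutive ones among them. Outside a set of values of $u$ of probability at most $(k+2)/N\le\e/2$, statement $(*)$ applies to both families. Conditionally on any of the remaining values of $u$,
\begin{equation}\label{sandwich}
e^{-\e}Y\preceq S_n(\xi)/b(n)\preceq e^\e Y.
\end{equation}

\smallskip\noindent\emph{Step 5: averaging.}
Now choose the residue class uniformly at random, and let $\xi$ be the resulting mixture of {\tt SP}s. For a given $n$, the supposition of step 4 fails for at most $2s$ of the $R$ classes, and $2s/R<\e/2$. So \eqref{sandwich} holds conditionally on an event of probability at least $1-\e$. This proves the lemma.\qed

\subsection*{Copying onto towers}
In what follows, the distance between two laws is $\sup_E|P_1(E)-P_2(E)|$.

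\begin{stmt}{Copying lemma}
Let $(\Omega,\mathcal F,P,T)$ be an aperiodic {\tt PPT}, $V$ a finite valued measurable function on $\Omega$, and $(\Xi_q)_{q\in\Z}$ a finite valued stationary sequence. For $N\in\N$ and $\beta>0$, there is a measurable function $z$ on $\Omega$, with values in the alphabet of $\Xi$, such that the law of $(V,(z\circ T^q)_{|q|\le N})$ is within $\beta$ of the product of the laws of $V$ and $(\Xi_q)_{|q|\le N}$.
\end{stmt}

\begin{proof}
Take a Rokhlin tower of height $h>4N/\beta$ and measure greater than $1-\beta/2$. Partition its base according to $(V\circ T^q)_{0\le q<h}$. Split each piece into sets labelled by words of length $h$, in the proportions given by the law of $(\Xi_0,\dots,\Xi_{h-1})$. Let $z$ spell out these words up the tower, and define it arbitrarily elsewhere.

Conditionally on any floor with height in $[N,h-N)$, the word $(z\circ T^q)_{|q|\le N}$ has the required law and is independent of $V$. These floors have total measure greater than $1-\beta$.
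\end{proof}

\subsection*{Proof of the gluing lemma}
We let $\xi^j$ govern the sums between two random levels $\tau_j\in I_j$ and $\tau_{j+1}\in I_{j+1}$. A given $n$ is then unlikely to have its level near a point of change.

Replace $\xi^j$ by $\min(\fl{\xi^j},K_j)$, where $K_j\in\N$ is so large that $L_{j+1}P(\xi^j_0>K_j)\to0$. By (G), the hypothesis is unaffected. So we may assume that each $\xi^j$ takes finitely many values, all integers. Since $1\in A$ and $d_j\to\infty$,
\[
\e_j:=\max_{n\in\mathcal W_j}P\big(S_n(\xi^j)>d_jb(n)\big)\longrightarrow0.
\]

\smallskip\noindent\emph{Step 1: a model.}
On an auxiliary probability space, let $\tau_j$ be uniform on $I_j$, and put $h_j:=\nu_{\tau_j}$. Given $\tau_j$, let $u_j$ be uniform modulo $h_j$. Take all the pairs $(\tau_j,u_j)$ and all the processes $\xi^j$ to be mutually independent. The \emph{$j$-cells} are the intervals $[q,q+h_j)$ with $q\equiv u_j\bmod h_j$. Note that $L_{j-1}\le h_j<L_j/2$, so that $h_j,h_{j+1}\in\mathcal W_j$.

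Obtain $\zeta^j$ from $\xi^j$ by two operations.
\begin{itemize}
\item First, \emph{erase} (set to zero) the process on each $(j+1)$-cell over which its sum exceeds $d_jb(h_{j+1})$.
\item Then move all the remaining mass in each $j$-cell to the left end point of that cell.
\end{itemize}
Given $\tau=(\tau_j)_j$, the process $\zeta^j$ is stationary and bounded. After the first operation, long run averages are at most $d_jb(h_{j+1})/h_{j+1}$, and the second operation does not change them. Thus
\begin{equation}\label{layer}
P(\zeta^j_0\ne0\mid\tau)\le1/h_j,\qquad E(\zeta_0^j\mid\tau)\le d_jB^{\tau_{j+1}+1}.
\end{equation}

\smallskip\noindent\emph{Step 2: sums in the model.}
Let $n$ be large, with level $r\in I_j$, so that $j=j(n)$ is determined by $L_{j-1}\le n<L_j$. Define the random index $J\in\{j-1,j\}$ by $\tau_J\le r<\tau_{J+1}$. Fix $t\in A$ and put $n':=\fl{tn}$. We claim that
\begin{equation}\label{claim}
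\frac1{b(n)}\Big(\sum_{i=j-2}^{j+1}S_{n'}(\zeta^i)-S_{n'}(\xi^J)\Big)\longrightarrow0\quad\text{in probability.}
\end{equation}

Let $s:=\lceil\sqrt{d_j}\,\rceil$. For large $j$, the interval $[r-s,r+s]$ meets no $I_i$ with $|i-j|>1$. So it contains some $\tau_i$ with probability at most $(2s+1)/(d_j-1)\to0$. Condition on a value of $\tau$ for which it contains none. Then, by \eqref{levels},
\[
\tau_J+1\le r-s,\qquad h_J\le2^{-s}n,\qquad n\le2^{-s}h_{J+1}.
\]

By \eqref{layer}, the probability that $S_{n'}(\zeta^i)\ne0$ for some $i>J$ is at most $tn\sum_{i>J}1/h_i\le2t\,2^{-s}$. By \eqref{layer}, \eqref{levels} and \eqref{Lam},
\[
\sum_{i<J}E(S_{n'}(\zeta^i)\mid\tau)\le2tn\,d_jB^{r-s}\le2tD\,d_jB^{-s}\,b(n)=o(b(n)).
\]

It remains to consider $i=J$. The $J$-cells meeting $[0,n')$ lie in $[-h_J,n'+h_J)$. Except with probability at most $(t+2)2^{-s}$, this interval lies in the $(J+1)$-cell containing $0$. The cells are independent of $\xi^J$, so $\xi^J$ is erased on that cell with probability at most $\e_J$. Outside these two events, $|S_{n'}(\zeta^J)-S_{n'}(\xi^J)|$ is at most the sum of $\xi^J$ over the first and last $J$-cells meeting $[0,n')$. Except with probability at most $2\e_J$, this sum is at most
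\[
2d_Jb(h_J)\le2d_jh_J\Lambda(n)\le2D\,d_j2^{-s}\,b(n)=o(b(n)).
\]
All these bounds are uniform in the value of $\tau$, so \eqref{claim} follows.

The index $J$ is independent of the processes $\xi^i$, and $n\in\mathcal W_{j-1}\cap\mathcal W_j$. So the hypothesis and \eqref{claim} give, in finite dimensional distributions,
\begin{equation}\label{model}
\Big(\frac1{b(n)}\sum_{i=j-2}^{j+1}S_{\fl{tn}}(\zeta^i)\Big)_{t\in A}\longrightarrow(X(t))_{t\in A}.
\end{equation}

\smallskip\noindent\emph{Step 3: transfer to $\Omega$.}
The sequences
\[
\Xi^j_q:=\big(\xi^j_q,\ \tau_j,\ (q-u_j)\bmod h_j\big)\qquad(q\in\Z)
\]
are stationary, finite valued and independent of one another. Since $h_j+h_{j+1}\le L_{j+1}$, there are functions $\Phi_j$, defined on finite sets and with non-negative integer values, such that
\[
\zeta^j_q=\Phi_j\big((\Xi^j_{q+i},\Xi^{j+1}_{q+i})_{|i|\le L_{j+1}}\big).
\]
Put $N_j:=jL_{j+4}$, and choose $\beta_j>0$ with
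\[
\beta_j':=\sum_{i\ge j}\beta_i\le\frac{2^{-j}}{L_j+\max\Phi_j}.
\]
Define $z_j$ and $V_j:=(z_j\circ T^q)_{|q|\le N_j}$ recursively, by applying the copying lemma to $\Xi^j$, $N_j$, $\beta_j$ and $V=(V_1,\dots,V_{j-1})$. For all $k\ge j$, the law of $(V_j,\dots,V_k)$ is then within $\beta'_j$ of the joint law of the corresponding words of $\Xi^j,\dots,\Xi^k$. Set
\[
f_j:=\Phi_j\big((z_j\circ T^i,z_{j+1}\circ T^i)_{|i|\le L_{j+1}}\big),\qquad f:=1+\sum_{j\ge1}f_j.
\]
By \eqref{layer} and the choice of the $\beta_j$,
\[
P(f_j\ne0)\le2/L_{j-1},\qquad E(f_j)\le d_jB^{\min I_{j+2}}+2^{-j}.
\]
In particular, $f<\infty$ a.s.\ by the Borel--Cantelli lemma.

Let $j=j(n)$ and $n'=\fl{tn}$ as before. Since $B^{\min I_{j-1}}\le B^{-d_{j-1}}\Lambda(n)$,
\[
E\Big(S_{n'}\Big(1+\sum_{i\le j-3}f_i\Big)\Big)\le tn\big(2+2d_jB^{-d_{j-1}}\Lambda(n)\big)=o(b(n)).
\]
Also,
\[
P\Big(S_{n'}\Big(\sum_{i\ge j+2}f_i\Big)\ne0\Big)\le\frac{4tL_j}{L_{j+1}}\longrightarrow0.
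\]
So only $f_{j-2},\dots,f_{j+1}$ matter. Their sums up to time $n'$ depend on $z_{j-2},\dots,z_{j+2}$ at times $|q|\le(t+1)L_{j+2}$, and $(t+1)L_{j+2}\le N_{j-2}$ for large $j$. For any finite set of values of $t$, the joint law of these sums is therefore eventually within $\beta'_{j-2}\to0$ of its counterpart in the model. The lemma now follows from \eqref{model}.\qed

\section*{\S5 Proofs of theorems 2 and 3}

\begin{proof}[Proof of theorem 2(i)]
The only profile is $g(k)=k$, which is exact for every $Y$. So (E) holds. The sequence $L(n):=b(n)/n$ is slowly varying, and (M) is equivalent to
\[
\liminf_{n\to\infty}\ \inf_{m\ge n}L(m)/L(n)\ge1.
\]
Indeed, this condition clearly implies (M). Conversely, (M) gives $L(m)/L(n)\ge1-1/K-o(1)$ for $m\ge Kn$, while $L(m)/L(n)\to1$ uniformly for $n\le m\le Kn$.

When $L(n)\to\infty$, the displayed condition holds iff $L$ is asymptotic to a non-decreasing sequence, which can be taken to be $\max_{m\le n}L(m)$. Now apply theorem 1.
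\end{proof}

\begin{proof}[Proof of theorem 2(ii)]
By (G) and (M), $b$ is asymptotic to a non-decreasing sequence. By Helly's theorem and \eqref{Lam}, every sequence of integers tending to $\infty$ has a subsequence $(n_j)$ along which
\[
b(\fl{tn_j})/b(n_j)\longrightarrow G(t)\in\R_+\qquad\text{for all }t>0.
\]
The function $G$ is non-decreasing, and $G(1)=1$. It is continuous by (R3), and $G(2t)\ge2G(t)$ by (M). We shall show that
\begin{equation}\label{mono}
G(t)/t^{\h(Y)}\ \text{ is non-increasing.}
\end{equation}
This gives the asserted bound. When $\h(Y)=1$, \eqref{mono} and $G(2t)\ge2G(t)$ force $G(t)\equiv t$, so that $b$ is $1$-regularly varying.

Fix $H>\h(Y)$, and put
\[
u:=G^{1/H},\qquad\chi(c):=E(\min(c^HY,1)).
\]
Apply \eqref{concave} with $\varphi(x)=\min(\lambda^Hx/b(n_j),1)$ and let $j\to\infty$. This shows that $t\mapsto\chi(\lambda u(t))$ is concave on $\R_+$ for each $\lambda>0$.

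Suppose that $u$ is not concave. Then it falls below one of its chords, and the chord has positive slope because $u$ is non-decreasing. Lowering the chord, we find a point $t_0$ and a strictly increasing affine function $l$ with $l(t_0)=u(t_0)$ and $0<l\le u$ near $t_0$. As $\chi$ is non-decreasing, a supporting line of $\chi(\lambda u(t))$ at $t_0$ also lies above $\chi(\lambda l(t))$ near $t_0$, and touches it at $t_0$. Since $\lambda$ is arbitrary, every point of $\R_+$ has a neighbourhood on which $\chi$ lies below an affine function touching it at that point.

A continuous function with this property is concave. For otherwise, $\chi$ minus one of its chords would have a negative minimum. Near the leftmost point of minimum this difference would be constant, which is impossible.

So the left derivative $\chi'(c-)=Hc^{H-1}\mu_Y(c^{-H})$ is non-increasing. With $x=c^{-H}$, this says that $x^{1/H-1}\mu_Y(x)$ is non-decreasing, contrary to $H>\h(Y)$.

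Thus $u$ is concave and positive, and so $u(t)/t$ is non-increasing. Letting $H\downarrow\h(Y)$ gives \eqref{mono}.
\end{proof}

Part (iii) of theorem 2 uses theorem 3, to which we now turn.

\begin{stmt}{Averaging lemma}
Let $Y_1,Y_2\in\RV$, and let $\xi$ be an {\tt SP} with $Y_1\preceq n^{-H}S_n(\xi)\preceq Y_2$ for all $n\ge1$. Then some $H$-process satisfies $Y_1\preceq X(1)\preceq Y_2$.
\end{stmt}

\begin{proof}
With $U$ independent of $\xi$, the random measure $\mathcal M:=\sum_q\xi_q\delta_{q+U}$ on $\R$ is stationary, and $S_{\fl x}(\xi)\le\mathcal M(0,x]\le S_{\fl x+1}(\xi)$. For $v\ge0$ put $\mathcal M_v(\cdot):=e^{-Hv}\mathcal M(e^v\,\cdot)$. Then $\mathcal M_v(-x,x]\preceq(2x+1)^HY_2$, so the laws of the $\mathcal M_v$ are tight for the vague topology.

Let $\mathcal M'$ have as its law a limit point of $K^{-1}\int_0^K\operatorname{law}(\mathcal M_v)\,dv$ as $K\to\infty$. Translations and the above scalings act continuously, so this law is invariant under both. The set of fixed atoms of $\mathcal M'$ is countable and translation invariant, hence empty. So the mass of $(0,1]$ passes to the limit, and $Y_1\preceq\mathcal M'(0,1]\preceq Y_2$. Define $X$ by $X(0)=0$ and $X(t)-X(t')=\mathcal M'(t',t]$ for $t'<t$.
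\end{proof}

\begin{proof}[Proof of theorem 3]
The sequence $b(n)/n$ is regularly varying of positive index, so $b(n)/n\sim\Lambda(n)$ (\cite[Theorem 1.5.3]{BGT}). Hence (G), (M) and (R1) hold.

(i) For fixed $d$, the ratio $\nu_{r+d}/\nu_r$ is bounded in $r$, since $\Lambda$ has positive index. Put $\kappa_r:=b(\nu_r)\nu_r^{-H}$. By the uniform convergence theorem, $\kappa_rn^H/b(n)\to1$ as $r\to\infty$, uniformly for $\nu_r\le n<\nu_{r+d}$. So there is a schedule with $\kappa_{\min I_j}n^H/b(n)\to1$ as $j\to\infty$, $n\in\mathcal W_j$. Put
\[
\xi^j_q:=\kappa_{\min I_j}\big(X(q+1)-X(q)\big).
\]
By self-similarity,
\[
\Big(\frac{S_{\fl{tn}}(\xi^j)}{b(n)}\Big)_{t>0}\eqd\frac{\kappa_{\min I_j}n^H}{b(n)}\big(X(\fl{tn}/n)\big)_{t>0}.
\]
The process $X$ is continuous in probability, because $X(t+x)-X(t)\eqd x^HX(1)$ for $x>0$. So the gluing lemma applies with $A=\R_+$.

(ii) Sufficiency follows from (i), the function $f$ being non-integrable by (G). Conversely, if $(b,Y)$ is attainable, then the profile $k^H$ is exact for $Y$. Apply the averaging lemma with $Y_1=Y_2=Y$.

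(iii) Put $\alpha:=1/H$ and $Y_*:=\max\big(1,(1-\alpha)^HU^{-H}\big)$. This variable has an atom of mass $\alpha$ at $1$, and density $\alpha(1-\alpha)y^{-1-\alpha}$ on $(1,\infty)$. Hence
\[
\mu_{vY_*}(x)=\alpha v^\alpha x^{1-\alpha}1_{[v\le x]}\qquad(v,x>0).
\]
Suppose that $(b,Y)$ is attainable. Then $H\le\h(Y)$ by theorem 2(ii). So $x^{\alpha-1}\mu_Y(x)$ is non-decreasing, right continuous and at most $x^\alpha$. It therefore equals $\pi(0,x]$ for a measure $\pi$ on $\R_+$. The measure
\[
\int_{\R_+}\operatorname{law}(vY_*)\,\frac{\pi(dv)}{\alpha v^\alpha}
\]
has truncated first moments $x^{1-\alpha}\pi(0,x]=\mu_Y(x)$, so it is the restriction of the law of $Y$ to $\R_+$. In particular, $\pi(dv)/(\alpha v^\alpha)$ has total mass $P(Y>0)$. Placing the remaining mass at $0$, we obtain $V\in\RV$ with $Y\eqd VY_*$. Since $(1-\alpha)^HU^{-H}\le Y_*\le U^{-H}$, this gives \eqref{coarse}.

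For the converse we use the dyadic odometer. Let $\omega$ be a Haar distributed $2$-adic integer, and put $\xi_q:=2^{H\operatorname{ord}_2(\omega+q)}$. Fix $n$, and let $Q:=\max_{0\le q<n}\operatorname{ord}_2(\omega+q)$. Then $P(Q\ge i)=\min(1,n2^{-i})$, that is, $Q\eqd\fl{\log_2(n/U)}$.

None of $\omega,\dots,\omega+n-1$ is divisible by $2^{Q+1}$. So $n<2^{Q+1}$, and for $i\le Q$ at most $2^{Q-i}$ of these numbers have order $i$. Thus
\[
2^{HQ}\le S_n(\xi)\le\sum_{i=0}^Q2^{Q-i}2^{Hi}\le\frac{2^{HQ}}{1-2^{1-H}},
\]
and
\[
2^{-H}U^{-H}\preceq n^{-H}S_n(\xi)\preceq(1-2^{1-H})^{-1}U^{-H}.
\]
The averaging lemma gives an $H$-process $X$ for which $X(1)$ obeys the same bounds. For $V\in\RV$ independent of $X$, $VX$ is an $H$-process. So $Y:=VX(1)$ is as required, by (ii).
\end{proof}

\subsection*{Remark}
The necessary condition $H\le\h(Y)$ is not sufficient. It holds for $Y_*$, which has an atom at $1$, whereas for $H\ne1$ the marginal of an $H$-process has no atom in $\R_+$ (see \cite{OV}).

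\begin{proof}[Proof of theorem 2(iii)]
By example \P1, it suffices to show that for all $H>1$ close to $1$ there is $V$ with $Y\eqd VZ_{1/H}$.

Let $\mathcal E$ be a standard exponential variable, independent of $Z_\alpha$. Then $P(Z_\alpha/\mathcal E\le x)=E(e^{-Z_\alpha/x})=e^{-x^{-\alpha}}$, so
\begin{equation}\label{frechet}
Z_\alpha/\mathcal E\eqd\mathcal E^{-1/\alpha}.
\end{equation}
Consequently $E(Z_{1/H}^{iy})=1/M(iy)$ for $y\in\R$, where
\[
M(z):=\frac{\Gamma(1-z)}{\Gamma(1-Hz)}.
\]
Let $p$ be the density of $\log Y$, and write $\widehat p(y):=\int e^{iyv}p(v)\,dv$. We need a probability density with Fourier transform $M(iy)\widehat p(y)$.

With $\delta:=1-1/\h(Y)>0$, the function $e^{-\delta v}\mu_Y(e^v)$ is non-decreasing. Differentiating it gives the first inequality below. The second, for a suitable $A>0$, comes from iterating the bound in the definition of analyticity:
\begin{equation}\label{pbounds}
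\int_0^\infty e^{-w}p(v-w)\,dw\le\frac{p(v)}\delta,\qquad p(v+w)\le Ce^{A|w|}p(v).
\end{equation}
Fix $0<\theta<\theta_0$ with $\theta(A+2)<\pi/2$, and put $p_0(v):=p(v+i\theta)+p(v-i\theta)$. This function is real and $|p_0|\le2Cp$. Shifting the contour gives $\widehat{p_0}(y)=2\cos(i\theta y)\,\widehat p(y)$. Define
\[
k(z):=\frac{M(z)-1}{2\cos\theta z},\qquad K(w):=\frac1{2\pi}\int_\R k(iy)e^{-iyw}\,dy.
\]
In the strip $-(A+1)\le\operatorname{Re}z\le\frac32$, the only singularity of $k$ is a simple pole at $1$. Its residue is $-1/(2\Gamma(1-H)\cos\theta)$, which tends to $0$ as $H\downarrow1$. By Stirling's formula, in this strip and for $|\operatorname{Im}z|\ge1$,
\[
|k(z)|\le C'|z|^{C'}e^{-\theta|\operatorname{Im}z|/2},
\]
uniformly in $1<H\le1+\theta/\pi$. On the two boundary lines, $k$ is uniformly bounded and tends to $0$ pointwise as $H\downarrow1$, hence also in $L^1$. Moving the line of integration to these lines, we obtain $\e_H\to0$ with
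\[
|K(w)|\le\e_He^{-w}\quad(w\ge0),\qquad|K(w)|\le\e_He^{-(A+1)|w|}\quad(w\le0).
\]
The function $K$ is real, because $k(-iy)=\overline{k(iy)}$, and $\widehat K(y)=k(iy)$ by Fourier inversion. So $p_1:=p+K*p_0$ is real and integrable, with $\widehat{p_1}(y)=M(iy)\widehat p(y)$. In particular $\int p_1=1$. By \eqref{pbounds},
\[
|K*p_0|\le2C\e_H(\delta^{-1}+C)\,p.
\]
Hence $p_1\ge0$ for $H$ close to $1$, and we let $\log V$ have density $p_1$.
\end{proof}

\subsection*{Normalizations which are not regularly varying}
We now justify example \P2. By \eqref{Lam}, every normalization is of the form stated there. The converse is as follows.

\begin{stmt}{Proposition}
Let $\Lambda:\N\to\R_+$ be non-decreasing and unbounded, with $\Lambda(2n)\le D\Lambda(n)$. Let $\alpha>0$ satisfy $(2D)^\alpha<2$. Then $(b,Z_\alpha)$ is attainable for some $b(n)\asymp n\Lambda(n)$.
\end{stmt}

\begin{proof}
Put $w_0:=\Lambda(1)^\alpha$ and $w_k:=\Lambda(2^k)^\alpha-\Lambda(2^{k-1})^\alpha$ for $k\ge1$. Let $Z_{k,q}$ ($k\ge0$, $q\in\Z/2^k\Z$) be independent copies of $Z_\alpha$, and set
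\[
\xi_i:=\sum_{k\ge0}2^k(2^{-k}w_k)^{1/\alpha}Z_{k,\,i\bmod2^k}.
\]
This sequence is stationary. Let $N_{k,q}(n)$ be the number of $i\in[0,n)$ with $i\equiv q\bmod2^k$. By stability, $S_n(\xi)\eqd b(n)Z_\alpha$, where
\[
b(n)^\alpha=\sum_{k\ge0}w_k2^{-k}\sum_q\big(2^kN_{k,q}(n)\big)^\alpha.
\]
If $2^k\le n$, then $n/2\le2^kN_{k,q}(n)\le2n$, so these terms have sum $\asymp(n\Lambda(n))^\alpha$. If $2^k>n$, the $k$th term is at most $n2^{-k}(2^k\Lambda(2^k))^\alpha$. These bounds decrease geometrically, with ratio at most $(2D)^\alpha/2$, and their sum is $O((n\Lambda(n))^\alpha)$.

So $\xi$ is a.s.\ finite and $b(n)\asymp n\Lambda(n)$, which gives (G). Conditions (M) and (E) hold by the necessity proposition, and theorem 1 applies.
\end{proof}

\section*{\S6 Consequences in infinite ergodic theory}

We use the following result from \cite{A81}; see also \cite[\S6]{AW}.

\begin{stmt}{Inversion proposition}
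Let $T$ be a conservative, ergodic transformation preserving $m$, let $m(\Omega)=1$, and let $\varphi_n$ be the $n$th return time to $\Omega$. If $a$ is $\gamma$-regularly varying with $0<\gamma\le1$, and $W$ is $\R_+$-valued, then
\[
\frac{S_n(1_\Omega)}{a(n)}\sd W\quad\iff\quad\frac{\varphi_n}{a^{-1}(n)}\sd W^{-1/\gamma}\ \text{ on }\Omega.
\]
\end{stmt}

\begin{proof}[Proof of theorem 4]
We may take $a$ to be a continuous, strictly increasing function. Its inverse $b$ is $\frac1\gamma$-regularly varying. We claim that $(a,W)$ occurs iff $(b,W^{-1/\gamma})$ is attainable.

Suppose that $(a,W)$ occurs. The times between successive returns to a set of measure one form an ergodic {\tt SP}, whose mean is infinite by Kac's formula. The inversion proposition shows that $(b,W^{-1/\gamma})$ is attainable.

Conversely, take $f:\Omega\to\N$ from theorem 1(c), over the given {\tt PPT}. The Kakutani skyscraper with height $f$ is conservative and ergodic, has infinite measure, and has $\varphi_n=S_n(f)$ on its base. The inversion proposition gives the required convergence for $F=1_\Omega$. Hopf's ratio ergodic theorem extends it to all $F\in L^1(m)_+$. This proves the claim, and the last assertion of the theorem.

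For (i), apply theorem 2(i), noting that $a(y)/y=x/b(x)$ when $y=b(x)$.

For (ii), apply parts (ii) and (iii) of theorem 3 with $H=1/\gamma$. In \eqref{coarse}, $Y>0$ a.s.\ iff $V>0$ a.s., and for $W=Y^{-\gamma}$ the inequalities become
\[
C_H^{-\gamma}\,V^{-\gamma}U\preceq W\preceq C_H^{\gamma}\,V^{-\gamma}U.
\]
By Khinchin's theorem \cite[V.9]{Fe}, the laws of the products $V^{-\gamma}U$, with $V>0$, are exactly the laws with a non-increasing density on $\R_+$.
\end{proof}

\subsection*{Example}
By \eqref{frechet} and example \P1, the exponential distribution occurs with every regularly varying $a$ of index $\gamma\in(0,1)$. So does every scale mixture of exponential distributions.

\end{document}
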